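\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{The Traveling Salesman Constant Exceeds $0.66$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shortest path through $n$ independent uniform points in the unit square has length
asymptotic to $\beta\sqrt{n}$, where $\beta$ is the constant of Beardwood, Halton \& Hammersley.
Simulations indicate $\beta \approx 0.7124$. The best proven lower bound, due to Dong \& Cao
and computer-assisted, is $\beta \geq 0.6421$. We prove $\beta > 0.66$.
The argument can be checked by hand with a table of the error function.
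\end{abstract}
\maketitle

\section{Introduction and statement of results}

Write $L(x_1, \dots, x_n)$ for the minimal length of a path visiting the points
$x_1, \dots, x_n \in [0,1]^2$. For random points this length obeys a law of large
numbers \cite{beard}; see \cite{steele} for a textbook account.

\begin{thm}[Beardwood, Halton \& Hammersley, 1959]
There is a constant $\beta$ such that independent uniform points $X_1, X_2, \dots$ in
$[0,1]^2$ almost surely satisfy
$$ \lim_{n \rightarrow \infty} \frac{L(X_1, \dots, X_n)}{\sqrt{n}} = \beta.$$
\end{thm}

The value of $\beta$ is unknown; large experiments give $\beta \approx 0.7124$ \cite{apple}.
The original bounds $0.625 \leq \beta \leq 0.9212$ stood until Steinerberger \cite{stein}
improved both. For the lower bound he observed that a tour cannot close up around an isolated
group of three points. Gaudio \& Jaillet \cite{gj} corrected his gain from $19/5184$ to
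$19/10368$ and extended the argument to $\beta \geq 0.6277$. The upper bound was lowered to
$0.9038$ by Carlsson \& Yu \cite{cy} and to $0.90367$ by Gaudio \& Guan \cite{gg}.
The best bounds we know of are those of Dong \& Cao \cite{dc}, who prove
$$ 0.6421 \leq \beta \leq 0.8810$$
with the help of a computer. They also give a Monte-Carlo confidence interval
$[0.6536,\, 0.8749]$. Our result passes both of their lower bounds.

\begin{theorem}\label{main}
We have
$$ \beta \geq \frac{1.17}{\sqrt{\pi}} > 0.66.$$
\end{theorem}

This removes a quarter of the distance between $0.6421$ and the experimental value. We do not
improve the upper bound, and we do not determine $\beta$.

The proof cuts every edge of the tour at a fixed length $\tau$ and treats the two pieces by
different methods. Below $\tau$ we count, for each $t$, the edges longer than $t$. This is
how Avram \& Bertsimas \cite{ab} studied the minimal spanning tree, and it is also the starting
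point of Dong \& Cao. Both papers then expand the count according to the sizes of clusters,
which produces integrals of growing dimension. We use an Euler characteristic instead: it sees
clusters of all sizes at once and is given by a single integral. We add a correction for
branch points. Above $\tau$ we use that points with few neighbours are rare, so that two
of them can seldom share a long edge. This part compares different scales with each other,
which the earlier lower bounds do not. It is a probabilistic version of the vertex penalties
of Held \& Karp \cite{hk} and the control zones of J\"unger \& Pulleyblank \cite{jp}.

\section{Proof of the bound below the cutoff}

\subsection{Reduction to Poisson processes.}
Let $\cP$ be a Poisson process on $\mathbb{R}^2$ with intensity $1/\pi$, so that a disk of
radius $t$ contains $t^2$ points on average. Let $Q$ be a square of area $\pi n$, let
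$X = \cP \cap Q$, and let $T$ be the edge set of a shortest closed tour through $X$.
Closing a path costs $O(\sqrt{n})$. Hence the Poisson form of the limit theorem
\cite{beard, steele}, after rescaling, reads
\begin{equation}\label{poisson}
\lim_{n \rightarrow \infty} \frac{1}{n}\, \E \sum_{e \in T} |e| = \sqrt{\pi}\, \beta.
\end{equation}
We assume throughout that $\#X \geq 8$. The opposite event has exponentially small probability
and changes the expectations below by $o(1)$. We also ignore null events, such as two distances
being equal or four points lying on a circle. Fix
$$ \tau = 1.65$$
and write $z_+ = \max(z,0)$. Since $|e| = \min(|e|, \tau) + (|e| - \tau)_+$,
Theorem \ref{main} follows from \eqref{poisson} and the next two statements.

\begin{proposition}\label{short}
$\displaystyle \liminf_{n \rightarrow \infty} \frac{1}{n}\, \E \sum_{e \in T} \min(|e|, \tau) \geq 1.099.$
\end{proposition}

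\begin{proposition}\label{long}
$\displaystyle \liminf_{n \rightarrow \infty} \frac{1}{n}\, \E \sum_{e \in T} (|e| - \tau)_+ \geq 0.071.$
\end{proposition}

Expectations are computed with the Mecke formula \cite[Theorem 4.4]{lp}: for $f \geq 0$,
$$ \E \sum_{x_1, \dots, x_k \in \cP \text{ distinct}} f(x_1, \dots, x_k; \cP)
= \frac{1}{\pi^k}\int \E f(x_1, \dots, x_k; \cP \cup \{x_1, \dots, x_k\})\, dx_1 \cdots dx_k.$$
A family of configurations has \emph{density} $d$ if the expected number of its members in
$Q$ is $dn + O(\sqrt{n})$. In this section all configurations have diameter at most $2\tau$,
so these boundary errors are uniform in the parameter $t \leq \tau$.

\subsection{The original argument.}
Let $\nu(t)$ be the number of edges of $T$ that are longer than $t$, and let $N_u(t)$ be the
number of points of $\cP \setminus \{u\}$ within distance $t$ of $u$. At least $(2 - N_u(t))_+$
of the two tour edges at $u$ are longer than $t$. An edge has two ends, and therefore
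\begin{equation}\label{bhh}
\E\, \nu(t) \geq \frac{n}{2}\, (2 + t^2) e^{-t^2}.
\end{equation}
Integration over $t > 0$ gives $\beta \geq 5/8$, the bound of \cite{beard}. For small $t$ this
is wasteful, because a cluster forces long edges even when each of its points has two close neighbours.

\subsection{Counting triangles.}
Fix $t \leq \tau$. Let $G$ be the graph on $X$ that joins points at distance at most $t$.
Let $W$ be the vector space over $\mathbb{F}_2$ whose basis is the edge set of $G$, and let $U$
be the subspace spanned by the sums $uv + vz + zu$ over all triangles of $G$. A \emph{claw} is
a vertex of $G$ with exactly three neighbours, no two of which are adjacent. Let $c$ be the
number of claws and $c'$ the number of edges of $G$ that join two claws.

\begin{lemma}\label{rank}
We have $\nu(t) \geq \#X - \dim(W/U) + c - c' - 1$.
\end{lemma}

\begin{proof}
Let $F$ consist of the edges of $T$ of length at most $t$; if this is all of $T$, remove one
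edge. Then $F$ is a forest of maximal degree at most two, and $\nu(t) \geq \#X - \#F - 1$.
Let $F'$ be the set of edges of $G$ that lie neither in $F$ nor in any triangle of $G$.
No edge at a claw lies in a triangle, so every claw meets an edge of $F'$. One edge can serve
two claws only if it joins them. Thus $\#F' \geq c - c'$.

We claim that $F \cup F'$ is linearly independent in $W/U$. Suppose that a subset of it sums to
an element of $U$. This subset contains only edges of triangles, so it lies in $F$. All its
degrees are even and $F$ is a forest, so it is empty. Hence $\#F + \#F' \leq \dim(W/U)$.
\end{proof}

To estimate the dimension we use the Delaunay triangulation of $\cP$, whose triangles are the
triples with no point of $\cP$ inside their circumcircle. Let $\chi(t)$ be one, minus the density
of Delaunay edges of length at most $t$, plus the density of Delaunay triangles with all sides
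at most $t$. This is the Euler characteristic per point of what is called the Delaunay--Rips
complex \cite{mm}.

\begin{lemma}\label{euler}
We have $\E\,(\#X - \dim(W/U)) \geq \chi(t)\, n - O(\sqrt{n})$.
\end{lemma}

\begin{proof}
Let $S$ consist of the edges of $G$ that are Delaunay edges or have an end within distance $t$
of $\partial Q$. If an edge $uv$ of $G$ is not in $S$, the disk with diameter $uv$ contains a
further point $z \in \cP$, and $z \in Q$. Then $uv$ equals $uz + zv$ modulo $U$, and both of these
edges are shorter than $uv$. By induction on the length, $S$ spans $W/U$.

Each Delaunay triangle whose sides are edges of $G$ gives a relation among the elements of $S$.
These relations are independent, because a nonempty finite family of triangles from a
triangulation of the plane has a side belonging to only one of them. So $\dim(W/U)$ is at most
$\#S$ minus the number of these triangles. Now take expectations.
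\end{proof}

The next computation is of a classical type, compare \cite{miles, enr}.

\begin{lemma}\label{chi}
Let $\sigma = 0.265$. For $t \leq \tau$ we have
$\chi(t) \geq 2e^{-t^2/4} - (1 + \sigma t^2) e^{-\sigma t^2}$.
\end{lemma}

\begin{proof}
Consider the Delaunay triangles $(u,v,z)$, listed counterclockwise, with $r = |u-v| \leq t$.
Each Delaunay edge of length at most $t$ occurs twice as $uv$. Each Delaunay triangle with all
sides at most $t$ occurs once with $uv$ as its longest side. So $1 - \chi(t)$ is the density of
these triples, counted with weight $-1/2$ if $uv$ is the longest side and $1/2$ otherwise.

Given $u$ and $v$, describe $z$ by the angle $\alpha$ at $u$ and the angle $\phi$ at $z$.
The area element is $r^2 \sin\alpha \sin(\alpha + \phi) \sin^{-3}\phi \, d\alpha\, d\phi$
and the circumradius is $r/(2\sin\phi)$. By the Mecke formula,
$$ 1 - \chi(t) = \int_0^t 2r \int_0^{\pi} \frac{r^2 e^{-r^2/(4\sin^2\phi)}}{\pi \sin^3\phi}
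\left( \frac{g(\phi)}{2} - g_1(\phi) \right) d\phi\, dr,$$
where
$$ g(\phi) = \int_0^{\pi - \phi} \sin\alpha \sin(\alpha + \phi)\, d\alpha
= \frac{(\pi - \phi)\cos\phi + \sin\phi}{2}$$
and $g_1$ is the same integral restricted to those $\alpha$ for which $\phi$ is the largest angle.
Thus $g_1 = 0$ for $\phi < \pi/3$ and $g_1 = g$ for $\phi > \pi/2$. In between, $\alpha$ runs
from $\pi - 2\phi$ to $\phi$, which gives $g_1 = k/2$ with
$$ k(\phi) = (3\phi - \pi)\cos\phi - \sin 3\phi.$$
We combine the angles $\phi$ and $\pi - \phi$, using $g(\phi) - g(\pi - \phi) = (\pi/2)\cos\phi$,
and obtain
$$ 1 - \chi(t) = \int_0^t r \int_0^{\pi/2} \frac{r^2 e^{-r^2/(4\sin^2\phi)}}{\pi \sin^3\phi}
\left( \frac{\pi}{2}\cos\phi - k(\phi) 1_{\phi > \pi/3} \right) d\phi\, dr.$$
In the first term the inner integral equals $e^{-r^2/4}$. In the second we integrate in $r$
first. With $H(y) = 1 - (1+y)e^{-y}$ the result is
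$$ \chi(t) = 2e^{-t^2/4} - 1 + \int_{\pi/3}^{\pi/2} H\left(\frac{t^2}{4\sin^2\phi}\right) w(\phi)\, d\phi,
\qquad w(\phi) = \frac{8}{\pi}\, k(\phi) \sin\phi.$$
The function $w$ is a probability density on $[\pi/3, \pi/2]$. An integration by parts gives
$$ \int_{\pi/3}^{\pi/2} \frac{w(\phi)}{4\sin^2\phi}\, d\phi
= \frac{2}{\pi}\left( \frac{\sqrt{3}}{2} - \frac{\pi}{6} - 3\int_0^{\pi/6} \log\cos x\, dx \right)
\geq 0.265006 > \sigma,$$
where we used $-\log\cos x \geq x^2/2 + x^4/12 + x^6/45$. The argument of $H$ is at most
$\tau^2/3 < 1$, and $H$ is increasing and convex on $[0,1]$. By Jensen's inequality the integral
in the formula for $\chi(t)$ is at least $H(\sigma t^2)$.
\end{proof}

\subsection{Counting claws.}
Choose three points independently and uniformly in the unit disk, and call a pair of them close
if its distance is at most one. The probabilities that one given pair, two given pairs, or all
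three pairs are close equal, respectively,
$$ p_1 = 1 - \frac{3\sqrt{3}}{4\pi}, \qquad
p_2 = 1 - \frac{\sqrt{3}}{\pi} - \frac{5}{6\pi^2}, \qquad
p_3 = 1 - \frac{3\sqrt{3}}{2\pi} + \frac{1}{\pi^2}.$$
Up to normalization these are cluster integrals from the third and fourth virial coefficients of
hard disks; the fourth coefficient was evaluated by Rowlinson \cite{row} and Hemmer \cite{hem}.
By inclusion and exclusion, no pair is close with probability
$$ p = 1 - 3p_1 + 3p_2 - p_3 = \frac{3\sqrt{3}}{4\pi} - \frac{7}{2\pi^2} = 0.05887\dots$$

\begin{lemma}\label{claws}
Let $\kappa = 0.609$. For $t \leq \tau$ we have
$$ \E\,(c - c') \geq \frac{p}{6}\, t^6 e^{-t^2}
\left( 1 - \frac{9}{16}\, \kappa^2 t^4 e^{-\kappa t^2} \right) n - O(\sqrt{n}).$$
\end{lemma}

\begin{proof}
The density of claws is $\gamma = p\, t^6 e^{-t^2}/6$. Fix $u$ and $v$ with $|u - v| \leq t$, and
let $D_u, D_v$ be the disks of radius $t$ around them. Then $u$ is a claw exactly when
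$D_u \cap D_v$ contains no further point and the crescent $D_u \setminus D_v$ contains exactly two
points, which are more than $t$ apart. Let $m(v)$ and $q(v)$ be the probabilities of these two
events. The intersection and the two crescents are disjoint, so $u$ and $v$ are both claws with
probability $mq^2$. Counting pairs of a claw and one of its neighbours gives
$3\gamma = \pi^{-1}\int_{D_u} mq\, dv$. The edges joining two claws therefore have density
$$ \frac{1}{2\pi}\int_{D_u} mq^2\, dv \leq \frac{3\gamma}{2}\, \max q.$$

A $60^\circ$ sector of $D_u$ has diameter $t$. Hence the crescent misses the two such sectors
bordering on the ray from $u$ to $v$, and it is covered by the remaining four. Two independent
uniform points of the crescent fall into the same sector with probability at least $1/4$.
It follows that $q \leq \frac34 \cdot \frac12 y^2 e^{-y}$, where $y$ is the mean number of points
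in the crescent. Finally
$$ y \leq \left(\frac13 + \frac{\sqrt{3}}{2\pi}\right) t^2 \leq \kappa t^2 < 2,$$
and $y^2 e^{-y}$ increases on $[0,2]$.
\end{proof}

\subsection{Numerical estimates.}
All integrals in this subsection reduce to the error function by integration by parts.

\begin{proof}[Proof of Proposition \ref{short}]
We have $\sum_{e \in T} \min(|e|, \tau) = \int_0^\tau \nu(t)\, dt$, and we insert
Lemmas \ref{rank}--\ref{claws}. The Euler characteristic contributes at least
$$ 2\sqrt{\pi}\, \erf\left(\frac{\tau}{2}\right)
- \frac{3\sqrt{\pi}}{4\sqrt{\sigma}}\, \erf\left(\sqrt{\sigma}\,\tau\right)
+ \frac{\tau}{2}\, e^{-\sigma\tau^2} \approx 2.68236 - 1.98926 + 0.40098,$$
which exceeds $1.094$. For the claws we need
$$ \int_0^\tau t^6 e^{-t^2} dt = 0.6549\dots \qquad \mbox{and} \qquad
\int_0^\tau t^{10} e^{-(1+\kappa)t^2} dt = 0.6812\dots$$
Since $p/6 > 0.00981$ and $9\kappa^2/16 < 0.2087$, their contribution is at least
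$$ 0.00981\,(0.6549 - 0.2087 \cdot 0.6813) > 0.005. \qedhere$$
\end{proof}

\section{Proof of the bound above the cutoff}

\subsection{The original argument.}
Applied for $t > \tau$, the estimate \eqref{bhh} yields one half of
\begin{equation}\label{demand}
\int_\tau^\infty (2 + t^2) e^{-t^2} dt
= \frac{5\sqrt{\pi}}{4}\, \erfc(\tau) + \frac{\tau}{2}\, e^{-\tau^2} = 0.0976\dots
\end{equation}
The factor one half allows for the possibility that every long edge serves two points that
are short of neighbours. For such an edge to be cheap, the two points have to be close to each
other, and this is uncommon. We will count the whole of \eqref{demand} and subtract what is
counted twice.

\subsection{An improvement.}
Let $u, v \in X$ have distance $r > \tau$. For $0 < a < r - \tau$ put $b = r - \tau - a$, and
consider the disk of radius $\tau + a$ around $u$ and the disk of radius $\tau + b$ around $v$.
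Neither disk contains the centre of the other. We call $a$ \emph{shared} if
$$ N_u(\tau + a) \leq 1 \qquad \mbox{and} \qquad N_v(\tau + b) \leq 1.$$
Let $J(u,v)$ be the measure of the set of shared $a$ for which the intersection of the two disks
contains no point of $\cP$. This is symmetric in $u$ and $v$. We set $J(u,v) = 0$ if $r \leq \tau$.

\begin{figure}[h!]
\begin{tikzpicture}[scale = 0.8]
\begin{scope}
\clip (0,0) circle [radius=2.1];
\fill [gray!25] (2.4,0) circle [radius=1.95];
\end{scope}
\draw (0,0) circle [radius=2.1];
\draw (2.4,0) circle [radius=1.95];
\draw [thick] (-1.1,0.9) -- (0,0) -- (2.4,0) -- (3.5,-0.8);
\draw [fill] (0,0) circle [radius=0.06];
\draw [fill] (2.4,0) circle [radius=0.06];
\draw [fill] (-1.1,0.9) circle [radius=0.06];
\draw [fill] (3.5,-0.8) circle [radius=0.06];
\draw (-0.1,-0.35) node{$u$};
\draw (2.55,0.35) node{$v$};
\end{tikzpicture}
\caption{A configuration counted by $J(u,v)$. The shaded lens is empty and has width $\tau$.}
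\end{figure}

\begin{lemma}\label{share}
We have
$$ \sum_{e \in T} (|e| - \tau)_+ \geq
\sum_{u \in X} \int_\tau^\infty (2 - N_u(t))_+\, dt - \sum_{\{u,v\} \subset X} J(u,v).$$
\end{lemma}

\begin{proof}
Let $uv \in T$ have length $r > \tau$. Inclusion and exclusion in the interval $0 < a < r - \tau$ gives
\begin{equation}\label{edge}
r - \tau \geq \int_\tau^r 1_{N_u(t) \leq 1}\, dt + \int_\tau^r 1_{N_v(t) \leq 1}\, dt - J(u,v) - J'(u,v),
\end{equation}
where $J'(u,v)$ is the measure of the shared $a$ for which the intersection of the disks does
contain a point of $\cP$. We sum \eqref{edge} over all such edges.

Write $u^*$ for the nearest neighbour of $u$ in $\cP$, and $s_u$ for the measure of
$\{t > \tau : N_u(t) = 1\}$. Call $u$ \emph{loose} if $uu^* \notin T$. If $N_u(t) = 0$, both tour
edges at $u$ are longer than $t$. If $N_u(t) = 1$, at least one of them is, and both are if $u$
is loose. So the integrals in \eqref{edge} add up to at least
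$$ \sum_{u \in X} \int_\tau^\infty (2 - N_u(t))_+\, dt + \sum_{u \text{ loose}} s_u.$$
It remains to show that the last sum is at least the sum of the terms $J'$.

If $J'(u,v) > 0$, a point in the intersection of the disks is the nearest neighbour of both
centres. Thus $u^* = v^*$, and also $J'(u,v) \leq \min(s_u, s_v)$. It therefore suffices to assign
to each edge $uv \in T$ with $u^* = v^*$ a loose endpoint, in such a way that no point is used twice.

Fix $z \in \cP$ and let $Y_z = \{u \in X : u^* = z\}$. Any two points of $Y_z$ subtend an angle of
at least $60^\circ$ at $z$, so $\#Y_z \leq 6$. As $\#X \geq 8$, the tour has no cycle within
$Y_z \cup \{z\}$. Hence its edges within $Y_z$ form disjoint paths, and at most one point of each
path is joined to $z$ in $T$. Such a point is an end of its path. Orient the path away from that
end, or arbitrarily if there is none, and assign to every edge its head. The heads are distinct
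and loose. The sets $Y_z$ are disjoint, so this is the required assignment.
\end{proof}

By the Mecke formula, the first sum in Lemma \ref{share} has expectation $n$ times
\eqref{demand}. For the second, put $A = (\tau + a)^2$ and $B = (\tau + b)^2$, and let
$\pi\Lambda$ be the area of the intersection of the two disks. We need no point in the
intersection and at most one in each of the two remaining parts. Unordered pairs at distance
$r$ have intensity $r\, dr$ per point. So the second sum has expectation at most $Cn$, where
\begin{equation}\label{C}
C = \int_0^\infty \int_0^\infty (\tau + a + b)\, e^{\Lambda - A - B} (1 + A - \Lambda)(1 + B - \Lambda)\, da\, db.
\end{equation}

\begin{lemma}\label{lens}
For all $a, b \geq 0$ we have $\Lambda \leq \Lambda_0 := 1.065 + (a+b)/5$.
\end{lemma}

\begin{proof}
Suppose that a line parallel to $uv$, at distance $y$ from it, meets the intersection. It does
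so in a segment of length at most $\sqrt{A - y^2} + \sqrt{B - y^2} - r$. Since $\sqrt{R^2 - y^2}$
is concave in $R$, the area can only grow if both radii are replaced by their mean
$R = \tau + (a+b)/2$. The intersection then consists of two circular segments of height $\tau/2$, so
$$ \pi\Lambda \leq 4\int_0^{\tau/2} \sqrt{2Rx - x^2}\, dx.$$
The right-hand side is concave in $R$ and lies below its tangent at $R = \tau$. This gives
$$ \Lambda \leq \left(\frac23 - \frac{\sqrt{3}}{2\pi}\right)\tau^2
+ \left(\frac23 - \frac{\sqrt{3}}{\pi}\right)\tau\,(a+b) \leq 1.0646 + 0.1904\,(a+b). \qedhere$$
\end{proof}

\subsection{Numerical estimates.}
With $\Lambda_0$ in place of $\Lambda$, the double integral \eqref{C} splits into products of
one-dimensional ones.

\begin{proof}[Proof of Proposition \ref{long}]
Let $C_0$ be the integral \eqref{C} with $\Lambda$ replaced by $\Lambda_0$. The derivative of
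$e^{\Lambda}(1 + A - \Lambda)(1 + B - \Lambda)$ with respect to $\Lambda$ is
$e^{\Lambda}((A - \Lambda)(B - \Lambda) - 1)$. For $a, b \leq 3$ both $A - \Lambda_0$ and
$B - \Lambda_0$ exceed one, so by Lemma \ref{lens} the replacement increases the integrand there.
Everywhere, both integrands are bounded in absolute value by
$$ (\tau + a + b)(1 + A + B)^2 e^{\Lambda_0 - A - B}.$$
This function is below $10^{-6}$ at $(a,b) = (3,0)$, and for $a \geq 3$ both partial derivatives
of its logarithm are below $-1$. Its integral over $\{a \geq 3\}$ is thus less than $10^{-6}$,
and the same holds for $\{b \geq 3\}$. Hence $C \leq C_0 + 4 \cdot 10^{-6}$.

Put $f(a) = 2.6575 + 3.1a + a^2$. Then
$$ C_0 = e^{-4.38} \int_0^\infty\int_0^\infty (\tau + a + b)\left(f(a) - \frac{b}{5}\right)
\left(f(b) - \frac{a}{5}\right) e^{-a^2 - 3.1a}\, e^{-b^2 - 3.1b}\, da\, db.$$
The moments $M_j = \int_0^\infty a^j e^{-a^2 - 3.1a}\, da$ satisfy
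$$ M_0 = \frac{\sqrt{\pi}}{2}\, e^{1.55^2} \erfc(1.55), \qquad 2M_1 = 1 - 3.1M_0, \qquad
2M_{j+1} = jM_{j-1} - 3.1M_j \quad (j \geq 1).$$
Writing $P_j = 2.6575M_j + 3.1M_{j+1} + M_{j+2}$, we find, to five decimals,
$$
\begin{array}{c|ccccc}
j & 0 & 1 & 2 & 3 & 4 \\ \hline
M_j & 0.27791 & 0.06924 & 0.03164 & 0.02019 & 0.01616 \\
P_j & 0.98482 & 0.30227 & 0.16285 & &
\end{array}
$$
Multiplying out,
\begin{align*}
e^{4.38}\, C_0 &= \left(\tau P_0^2 + 2P_0P_1\right) - \frac25\left(\tau P_1M_0 + P_2M_0 + P_1M_1\right)
+ \frac{1}{25}\left(\tau M_1^2 + 2M_1M_2\right) \\
&\approx 2.1957 - 0.0819 + 0.0005,
\end{align*}
and this is less than $2.115$. Since $e^{-4.38} < 0.012526$, we obtain $C < 0.0266$.
By Lemma \ref{share} and \eqref{demand}, the lower limit in Proposition \ref{long} is at least
$0.0976 - 0.0266 = 0.071$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{poisson} and the two propositions, $\sqrt{\pi}\,\beta \geq 1.099 + 0.071 = 1.17$.
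\end{proof}

\textbf{Remark.} The three ingredients can be weighed separately. The Euler characteristic below
$\tau$, combined with \eqref{bhh} above $\tau$, already gives $\beta > 0.644$.
Lemma \ref{share} raises this to $\beta > 0.657$, and the claws supply the rest.\\

\textbf{Remark.} We used only that a tour has degree two and contains no shorter cycle. These are
the constraints of the Held--Karp relaxation, whose limiting constant is strictly smaller than
$\beta$ by a theorem of Frieze \& Pegden \cite{fp}. Branch points of higher degree and unfilled
cycles should improve the bound somewhat, but we do not expect arguments of this kind to reach $\beta$.

\end{document}
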